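\documentclass[a4paper,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hk}{\hat{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }

\begin{document}

\title{Gauge invariance in anisotropic Loop Quantum Cosmology: anomaly-free constraints and Mukhanov-Sasaki equations on Bianchi I backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomaly-free theory of linear perturbations in Loop Quantum Cosmology is extended from isotropic to Bianchi I backgrounds with a running scalar field. For constraints with at most two spatial derivatives and undifferentiated momenta, the closure conditions are solved in closed form. The Hamilton-Jacobi method then gives three coupled Mukhanov-Sasaki equations. Homogeneous perturbations can be made to follow the background dynamics only under a rank condition, which selects Lagrangians of the Horndeski form. The standard holonomy-corrected Bianchi I Hamiltonian violates this condition. Either counter-terms with four derivatives or a modification at cubic order in the shear restores consistency through the bounce. The usual deformed algebra is not the zero-shear limit of any of these models.
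\end{abstract}

\maketitle

\section{Introduction}

Loop Quantum Cosmology (LQC) applies the techniques of Loop Quantum Gravity to symmetric models of the universe \cite{lqc}. Its effective equations contain holonomy and inverse-volume corrections. Once perturbations are included, these corrections can spoil the closure of the constraint algebra, and with it the notion of a gauge-invariant observable. Counter-terms restoring closure were found in \cite{BHKS} for inverse-volume corrections and in \cite{CMBG,CBGV} for holonomy corrections. In the latter case the algebra is deformed by a cosine $\Omega$ which is negative at the bounce.

Cailleteau and Barrau \cite{CB} used the Hamilton-Jacobi method of \cite{GNR,Langlois} to obtain the Mukhanov-Sasaki equation of such theories. Later works combined the two corrections \cite{CLB}, generalized the holonomy function \cite{HL}, enlarged the set of counter-terms \cite{DBM} and added covariance conditions \cite{BDD}. They all assume an isotropic background. This is a serious restriction, because the shear grows during the contraction that precedes the bounce.

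Gauge-invariant perturbations of Bianchi I universes are well understood in General Relativity (GR) \cite{PPU,BM}, including by the Hamilton-Jacobi method \cite{AOS}. The classical reduced equations have been carried over to a quantum background in \cite{AOS2}. Anisotropic quadratic actions with classical gauge symmetries have been studied in vacuum \cite{TLF} and in Horndeski theory \cite{MS}. To our knowledge, the closure of quantum-corrected constraints for general perturbations of a Bianchi I background has not been addressed.

This article solves that problem at linear order, when the scalar field is monotonic in time. We obtain:
\begin{itemize}
\item all non-degenerate anomaly-free constraints with the usual derivative structure, on an arbitrary Bianchi I trajectory (Result 1);
\item their gauge-invariant variables and Mukhanov-Sasaki equations (Result 2);
\item a necessary and sufficient condition for homogeneous perturbations to obey the background dynamics (Result 3);
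\item anomaly-free constraints for the Hamiltonian of Ashtekar and Wilson-Ewing \cite{AWE}, with a proof that this last requirement cannot be met with two derivatives but can be met with four (Result 4);
\item an anisotropic extension of the LQC bounce for which two derivatives are enough (Result 5).
\end{itemize}

Sections II and III set up the framework and the variables. The closure conditions are solved in Sec.~IV and the phase space is reduced in Sec.~V. Homogeneous perturbations are studied in Sec.~VI, and Sec.~VII contains the applications.

\section{Loop Quantum Cosmology framework}

We set $8\pi G=1$ and take the background lapse equal to one. The Gauss constraint is undeformed and is solved from the start. The perturbations $(\delta E,\delta K)$ are then related to the ADM perturbations by a linear canonical transformation without derivatives, in which $\delta E$ depends only on $\delta q_{ab}$. We therefore use the metric $q_{ab}$, the scalar field $\varphi$ and their momenta $\pi^{ab}$, $\pi_\varphi$. We define
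\begin{equation}
P^a{}_b=\frac{\pi^{ac}q_{cb}}{\sqrt q},\qquad \varpi=\frac{\pi_\varphi}{\sqrt q}.
\end{equation}
On the background, $q_{ab}={\rm diag}(a_i^2)$ and $P={\rm diag}(P_i)$. We write
\begin{equation}
v=a_1a_2a_3,\qquad H_i=\frac{\dot a_i}{a_i},\qquad \theta=\tr H,\qquad \bar P=\tfrac13\tr P,\qquad \Sigma_i=P_i-\bar P .
\end{equation}
Until Sec.~VI the background is any smooth trajectory, so that no particular correction is assumed.

Tensors are given by their orthonormal components, and $\partial_i=a_i^{-1}\partial/\partial x^i$. There is no summation convention, and $(i,j,l)$ is always a permutation of $(1,2,3)$. Triples are identified with diagonal matrices, and $A\cdot B=\tr(AB)$.

The diffeomorphism constraint keeps its classical form. The Hamiltonian constraint is
\begin{equation}
\mathbb H[1+\delta N]=\mathbb H^{(0)}+\int d^3x\,\left(\cH^{(2)}+\delta N\,\cH^{(1)}\right),
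\end{equation}
where $\cH^{(1)}$ is linear and $\cH^{(2)}$ is quadratic in the perturbations. Their coefficients are arbitrary functions of time, subject to two assumptions:
\begin{itemize}
\item[(a)] they respect the three reflections $x^i\to-x^i$ of the background;
\item[(b)] terms containing a momentum carry no spatial derivative, and the other terms carry at most two.
\end{itemize}
The constraints of \cite{BHKS,CMBG,CBGV,CB} have this structure.

The bracket with $\mathbb H^{(0)}$ is the explicit time derivative along the background, so that $d/dt=\partial_t+\{\,\cdot\,,\int\cH^{(2)}\}$. Let $D[\xi]$ be the linearized diffeomorphism constraint, smeared with time-independent coordinate components $\xi^a$. On each background solution, anomaly freedom means:
\begin{itemize}
\item[(A1)] $\{\cH^{(1)},D[\xi]\}=0$ and $dD[\xi]/dt=0$, that is, the bracket $\{\mathbb H,D\}$ is undeformed;
\item[(A2)] $d\cH^{(1)}/dt$ is a combination of the linear constraints, with differential operators as coefficients.
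\end{itemize}
No form is assumed for the deformation in (A2). The bracket of two smeared copies of $\cH^{(1)}$ vanishes automatically: it is given by an antisymmetric operator with spatially constant coefficients, which by (a) is even and hence also symmetric.

\section{First change of variables $(h,\Pi)$}

Let $h_{ij}=\delta q_{ij}/(a_ia_j)$ and $\chi=\delta\varphi$. We shift their momenta with the generating function
\begin{equation}
\cS_1=v\left[\tfrac12\tr(Ph^2)-\tfrac14\bar P(\tr h)^2-\tfrac12\varpi\chi\tr h\right],
\end{equation}
by setting $\Pi_{ij}=a_ia_j\delta\pi^{ij}+\partial\cS_1/\partial h_{ij}$ and $\Pi_0=\delta\pi_\varphi+\partial\cS_1/\partial\chi$. The symplectic potential is $\int(\Pi\cdot dh+\Pi_0\,d\chi)$. This transformation preserves (a) and (b). It is convenient to use the combinations
\begin{equation}
p=\frac{\Pi}{v}-\tfrac12\Sigma\tr h={\rm sym}\,\delta P-\tfrac12\varpi\chi\,\mathbf 1,\qquad p_0=\frac{\Pi_0}{v}=\delta\varpi,
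\end{equation}
and to write $p_i=p_{ii}$.

Linearizing $-2\nabla_bP^b{}_a+\varpi\,\partial_a\varphi$ gives $D[\xi]=\int v\sum_i\xi_iD_i$, with $\xi_i=a_i\xi^i$ and
\begin{equation}\label{D}
D_i=\sum_j\left[-2\partial_jp_{ij}+(\Sigma_i-\Sigma_j)(\partial_jh_{ij}-\partial_ih_{jj})\right].
\end{equation}
This constraint leaves $\chi$ and $p_0$ unchanged. With $\xi_{ij}=\partial_j\xi_i$, it generates
\begin{equation}\label{diffeo}
\delta h_{ij}=\xi_{ij}+\xi_{ji},\qquad \delta p_{ij}=\tfrac12(\Sigma_i-\Sigma_j)(\xi_{ij}-\xi_{ji}),\qquad\text{where }\ \dot\xi_{ij}=(H_i-H_j)\xi_{ij}.
\end{equation}
We shall also need the linearized spatial Einstein tensor $G(h)$. It is invariant under (\ref{diffeo}), and its diagonal components are
\begin{equation}
G_{ii}=\tfrac12\left(\partial_j^2h_{ll}+\partial_l^2h_{jj}-2\partial_j\partial_lh_{jl}\right).
\end{equation}

\section{Gauge transformations and anomaly freedom}

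\subsection{Spatial diffeomorphisms}

Condition (A1) states that $\cH^{(1)}$ is invariant under (\ref{diffeo}), and that (\ref{diffeo}) solves the equations of motion. As $\xi$ is arbitrary, terms with different numbers of derivatives can be treated separately.

By (a), the part of $\cH^{(2)}$ without derivatives splits into a diagonal block and three blocks $(h_{ij},\Pi_{ij})$. Each of the latter generates equations of the form
\[
\dot h_{ij}=c_1h_{ij}+c_2\Pi_{ij},\qquad \dot\Pi_{ij}=c_3h_{ij}-c_1\Pi_{ij}.
\]
We insert (\ref{diffeo}), with $\xi_{ij}$ and $\xi_{ji}$ independent, and write $c_2=4g_l/v$. This gives $c_1=0$, $c_3=\frac v2(\Sigma_i-\Sigma_j)(H_i-H_j)$ and
\begin{equation}\label{g}
v\Sigma_i={\rm const},\qquad H_i-H_j=2g_l(\Sigma_i-\Sigma_j).
\end{equation}
The first relation is a condition on the background. The second one fixes $g_l$ whenever $\Sigma_i\neq\Sigma_j$, and $g_l=1$ in GR. Neither relation depends on the number of derivatives allowed in the constraints.

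In the diagonal block, (\ref{diffeo}) is now independent of time. It must then lie in the kernel of the quadratic form. This block is therefore a quadratic form $v\cF(z)$ in the invariants $z=(p_1,p_2,p_3,p_0,\chi)$.

The forces produced by the gradient terms must be invariant. In three dimensions this means that $h$ enters them only through $G$. The force due to the terms quadratic in $h$ is thus $\mathsf LG$ for some linear map $\mathsf L$. It is divergence-free, since it derives from an invariant functional. For a wave vector $k$, $G$ can be any symmetric tensor transverse to $k$. Taking $G=e\otimes e$ and all $k\perp e$ shows that every $e\otimes e$ is an eigenvector of $\mathsf L$. Hence $\mathsf L$ is a multiple of the identity.

Up to total derivatives, (A1) is therefore equivalent to (\ref{g}) together with
\begin{align}
\cH^{(1)}&=vC,\qquad C=2m\cdot p+np_0+u\chi+\alpha\cdot G+\sum_iw_i\partial_i^2\chi,\label{C}\\
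\frac{\cH^{(2)}}{v}&=\cF+\sum_{i<j}\left[4g_lp_{ij}^2-\tfrac12(\Sigma_i-\Sigma_j)(H_i-H_j)h_{ij}^2\right]+\frac B4h\cdot G+\chi\,Y\cdot G+\frac12\sum_iZ_i(\partial_i\chi)^2,\label{H2}
\end{align}
where $m$, $\alpha$ and $Y$ are diagonal. The counter-terms $w$ and $Y$ are absent from the classical constraints.

Let $\kappa_i=\frac12\partial\cF/\partial p_i$ and $\kappa_0=\partial\cF/\partial p_0$. The equations of motion that we need are
\begin{gather}
\dot h_{ii}=2\kappa_i,\qquad \dot h_{ij}=4g_lp_{ij},\qquad \dot\chi=\kappa_0,\nonumber\\
\dot p_i+\theta p_i=\Sigma\cdot\kappa-\Sigma_i\tr\kappa-\tfrac B2G_{ii}-\tfrac12(Y_j\partial_l^2+Y_l\partial_j^2)\chi,\label{eom}\\
\dot p_0+\theta p_0=-\partial_\chi\cF-Y\cdot G+\sum_iZ_i\partial_i^2\chi,\nonumber
\end{gather}
where $\kappa=(\kappa_1,\kappa_2,\kappa_3)$.

\subsection{Closure of the Hamiltonian constraint}

From now on we assume that $n$, $\alpha_i$ and $g_i$ do not vanish on the time interval considered. We call this the non-degenerate case, and we set $\gamma_i=1/g_i$.

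Suppose that $\dot C+\theta C=\Lambda C+\sum_i\mathsf b_iD_i$, where $\Lambda$ and $\mathsf b_i$ are differential operators. The left-hand side has at most two derivatives. The coefficient of $p_0$ shows that $\Lambda$ has order at most two. The coefficients of $p_{ij}$ then show that the $\mathsf b_i$ have order at most one. Finally, the four-derivative terms in $\Lambda\,\alpha\cdot G$ must vanish. Using (a), we are left with $\mathsf b_i=\beta_i(t)\partial_i$ and a function $\Lambda(t)$. The latter is removed by multiplying $C$ by a function of time. Condition (A2) becomes
\begin{equation}\label{closure}
\dot C+\theta C=\sum_i\beta_i\partial_iD_i .
\end{equation}
We now compare the four types of terms in this equation.

\medskip\noindent{\it Terms without derivatives.} Define the vector $X$ and the linear form $\ell$ by
\begin{equation}
X=(X_1,X_2,X_3,-u,n),\qquad X_i=\Sigma\cdot m-\Sigma_i\tr m,\qquad \ell(z)=2\dot m\cdot p+\dot np_0+(\dot u+\theta u)\chi .
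\end{equation}
The vector $X$ is the change of $z$ generated by $\cH^{(1)}$ with a constant parameter. By (\ref{eom}), the terms without derivatives in $\dot C+\theta C$ add up to $\ell-X\cdot\nabla\cF$. They vanish if and only if the differential of $\cF$ at the point $X$ is $\ell$. As $n\neq0$, this fixes $\cF$ in terms of its restriction $\cF_0$ to $\chi=0$:
\begin{equation}\label{F}
\cF(z)=\cF_0\!\left(z-\frac\chi nX\right)+\frac\chi n\,\ell(z)-\frac{\chi^2}{2n^2}\,\ell(X).
\end{equation}

\medskip\noindent{\it Second derivatives of the momenta.} Diagonal and off-diagonal momenta give, respectively,
\begin{align}
\alpha_j\kappa_l+\alpha_l\kappa_j+w_i\kappa_0&=-2\beta_ip_i\qquad(\text{at }\chi=0),\label{I}\\
2\alpha_ig_i&=\beta_j+\beta_l .\label{II}
\end{align}
Let $A$ be the symmetric matrix with zero diagonal and $A_{ij}=\alpha_l$. It is invertible, so we can define a triple $y$ by $w=-Ay$. At fixed $\tilde p_0=p_0+2y\cdot p$, one has $\partial\cF_0/\partial p_i=2(\kappa_i-y_i\kappa_0)$. Equation (\ref{I}) then says that $\cF_0$ is the sum of a term $\mu\tilde p_0^2/2$ and of a form in the $p_i$ with Hessian $-4A^{-1}{\rm diag}(\beta_i)$.

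A Hessian is symmetric, and this forces $\beta_1=\beta_2=\beta_3\equiv\beta$. With (\ref{II}) we find
\begin{equation}\label{alpha}
\alpha_i=\beta\gamma_i,\qquad w_i=-(\alpha_jy_l+\alpha_ly_j),\qquad \cF_0=\cK(p_1,p_2,p_3)+\frac\mu2\,(p_0+2y\cdot p)^2,
\end{equation}
where
\begin{equation}\label{K}
\cK(p)=\frac{2}{\det\gamma}\left[\tr(\gamma p\gamma p)-\tfrac12(\gamma\cdot p)^2\right].
\end{equation}
On diagonal tensors, $\cK=2p^TM^{-1}p$ with $M_{ii}=0$ and $M_{ij}=-\gamma_l$. On a general symmetric tensor, $\cK$ also contains the terms $4g_lp_{ij}^2$ of (\ref{H2}). It is the DeWitt form of the effective metric $\gamma$.

\medskip\noindent{\it Second derivatives of $h$.} The time dependence of the operators $\partial_i$ contributes
\[
-\sum_i\alpha_i\left[(H_j+H_l)G_{ii}+\tfrac12(H_j-H_l)(\partial_j^2h_{ll}-\partial_l^2h_{jj})\right]
\]
to the left-hand side of (\ref{closure}). The right-hand side contains $-\beta\sum_i(\Sigma_j-\Sigma_l)(\partial_j^2h_{ll}-\partial_l^2h_{jj})$. By (\ref{g}) and (\ref{alpha}), this equals the second part of the previous expression. Only the $G_{ii}$ remain, and their coefficients vanish when
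\begin{equation}\label{Y}
nY_i=\dot\alpha_i+H_i\alpha_i-Bm_i .
\end{equation}

\medskip\noindent{\it Second derivatives of $\chi$.} For $\chi\neq0$, the left-hand side of (\ref{I}) is $-2\beta p_i+d_i\chi$ for some $d_i$. At $z=X$ we have $\kappa_i=\dot m_i$ and $\kappa_0=\dot n$, so that
\[
nd_i=\alpha_j\dot m_l+\alpha_l\dot m_j+w_i\dot n+2\beta X_i .
\]
The coefficient of $\partial_i^2\chi$ in (\ref{closure}) is $d_i+\dot w_i+(\theta-2H_i)w_i-(m_jY_l+m_lY_j)+nZ_i$. It vanishes when
\begin{equation}\label{Z}
n^2Z_i=n(m_jY_l+m_lY_j)-(\alpha_j\dot m_l+\alpha_l\dot m_j)-2\beta X_i-\frac{d(nw_i)}{dt}-(\theta-2H_i)\,nw_i .
\end{equation}
All the terms of (\ref{closure}) have now been accounted for.

\result{1}{\it Non-degenerate constraints obeying (a) and (b) are anomaly-free if and only if (\ref{g}) holds and, after a rescaling of $\cH^{(1)}$, they are given by (\ref{C}) and (\ref{H2}) with the coefficients (\ref{F}), (\ref{alpha}), (\ref{Y}) and (\ref{Z}). The eleven functions $m_i$, $n\neq0$, $u$, $\beta\neq0$, $B$, $\mu$ and $y_i$ are arbitrary. The algebra is}
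\begin{equation}
\{\mathbb H[1+\delta N_1],\mathbb H[1+\delta N_2]\}=D\!\left[\beta\,q^{ab}\partial_b(\delta N_2-\delta N_1)\right].
\end{equation}

The deformation is thus a single factor, even though the background and the counter-terms are anisotropic. If the free functions are chosen on the background phase space, all the counter-terms are phase space functions too. GR corresponds to $g_i=\beta=B=\mu=1$, $y=0$, $m=H$, $n=\dot\varphi$ and $u=V_{,\varphi}+\theta\varpi$. Equations (\ref{Y}) and (\ref{Z}) then give $Y_i=0$ and $Z_i=1$.

\section{Second change of variables $(Q,\cP)$}

\subsection{Solution of the Hamilton-Jacobi equations}

Consider standing waves with physical wave vector $k\hk\neq0$, so that all amplitudes are real. Let $\perp=\mathbf 1-\hk\otimes\hk$. As in \cite{GNR,Langlois,CB}, we look for a function $\cS(h,\chi;\cP)$ that solves the constraints with $\Pi=\partial\cS/\partial h$ and $\Pi_0=\partial\cS/\partial\chi$.

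The constraints are linear in the momenta and commute. They are therefore compatible transport equations along the gauge orbits in configuration space. With parameter $N$, the Hamiltonian constraint generates $\delta h=2mN$ and $\delta\chi=nN$. The orbits are thus labelled by the three components of
\begin{equation}\label{Q}
Q=\perp\left(h-\frac{2m}{n}\chi\right)\perp ,
\end{equation}
and each orbit crosses the slice $\chi=0$, $h\hk=0$ exactly once. There is then a unique solution equal to $\cP\cdot Q$ on this slice, for any transverse symmetric tensor $\cP$. It satisfies $\partial\cS/\partial\cP=Q$, and $(Q,\cP)$ are gauge-invariant canonical variables.

On the slice, $h=Q$. The constraints (\ref{D}) and (\ref{C}) give
\begin{gather}
p=\frac{\cP}{v}+R(Q),\qquad R(Q)=\tfrac12\left[(\Sigma\cdot Q)\,\hk\otimes\hk-\hk\otimes Q\Sigma\hk-Q\Sigma\hk\otimes\hk-\Sigma\tr Q\right],\\
p_0+2y\cdot p=-\frac{2\Theta\cdot p+\alpha\cdot G}{n},\qquad \Theta\equiv m-ny,
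\end{gather}
with $G=\frac{k^2}{2}(Q-\perp\tr Q)$.

\subsection{Hamiltonian and equations of motion}

The reduced Hamiltonian is obtained by inserting these values into the first order action. The direction $\hk$ rotates according to $d\hk/dt=-\perp H\hk$, so that $\dot Q\hk=QH\hk$. We expand $Q$ and $\cP$ on an orthonormal basis $E_I$ of transverse symmetric tensors, transported so that $\perp\dot E_I\perp=0$. Then
\[
\Pi\cdot\dot h=\sum_I\cP_I\dot Q_I-v\,(Q\Sigma\hk)\cdot(QH\hk),
\]
and the Hamiltonian is
\begin{gather}
v\left[\cK(p)+\frac{\mu}{2n^2}(2\Theta\cdot p+\alpha\cdot G)^2+\frac B4Q\cdot G+\mathcal U(Q)\right],\label{Hred}\\
\mathcal U(Q)=(Q\Sigma\hk)\cdot(QH\hk)-\tfrac12\sum_{i<j}(\Sigma_i-\Sigma_j)(H_i-H_j)Q_{ij}^2 .
\end{gather}
This expression is regular at a bounce. It contains a term in $k^4$, which a shift of $\cP$ removes.

Let $J=\perp\tr(\perp\gamma)-\perp\gamma\perp$ be the adjugate of $\gamma$ in the transverse plane. Then $\alpha\cdot G=-\frac12\beta k^2J\cdot Q$. Writing $\gamma$ in block form along $\hk$, one finds
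\[
\gamma\cdot J=2\det\gamma^\perp,\qquad \gamma J\gamma-\tfrac12\gamma\,(\gamma\cdot J)=-(\det\gamma)\,\hk\otimes\hk ,
\]
where $\gamma^\perp$ is the transverse block. It follows that, for any number $\tau$,
\begin{equation}\label{null}
\cK(p+\tau J)=\cK(p)-4\tau\,\hk^Tp\,\hk .
\end{equation}
Where $\Theta\cdot J\neq0$, we set $\cP=\cP'+\partial\cS_2/\partial Q$ with
\begin{equation}
\cS_2=\frac{v\beta k^2(J\cdot Q)^2}{8\,\Theta\cdot J}.
\end{equation}
This amounts to $p=p'+\tau J$ with $\tau=\beta k^2J\cdot Q/(4\,\Theta\cdot J)$, which turns $2\Theta\cdot p+\alpha\cdot G$ into $2\Theta\cdot p'$. We use (\ref{null}) and add $\partial_t\cS_2$, taken at fixed $Q_I$.

\result{2}{\it For every theory of Result 1, the variables (\ref{Q}) evolve with the Hamiltonian (\ref{Hred}). Where $\Theta\cdot J\neq0$, it is canonically equivalent to}
\begin{gather}
\cH_{GI}=v\left[\mathcal T\!\left(\frac{\cP'}{v}+R(Q)\right)+\mathcal U(Q)+k^2\,\mathcal W(Q)\right],\qquad \mathcal T(p)=\cK(p)+\frac{2\mu}{n^2}(\Theta\cdot p)^2,\label{HGI}\\
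\mathcal W(Q)=\frac B8\left[Q\cdot Q-(\tr Q)^2\right]-\frac{\beta\,J\cdot Q}{2\,\Theta\cdot J}\left[\Sigma\cdot Q-(\hk^T\Sigma\hk)\tr Q\right]+\frac{\partial_t\cS_2}{vk^2}.\label{W}
\end{gather}

In components,
\[
\cH_{GI}=\frac1{2v}\cP'^T\mathsf A\cP'+\cP'^T\mathsf BQ+\frac v2Q^T(\mathsf U+k^2\mathsf W)Q .
\]
The $3\times3$ matrices are read from (\ref{HGI}), and depend only on $t$ and $\hk$. On transverse tensors, the kernel of $\cK$ is spanned by $J$, so $\mathsf A$ is invertible for $\mu\neq0$. The Mukhanov-Sasaki equations are then
\begin{equation}\label{MS}
\left(\frac{d}{dt}+\mathsf B^T\right)\left[v\mathsf A^{-1}(\dot Q-\mathsf BQ)\right]+v(\mathsf U+k^2\mathsf W)Q=0 .
\end{equation}
The squared propagation speeds are the eigenvalues of $\mathsf{AW}$. The Appendix checks that they all equal one in GR.

\subsection{Hyperbolicity}\label{hyp}

Suppose that $\gamma_i>0$, $\mu>0$ and $\Theta\cdot J>0$ for all $\hk$ on a compact time interval. Then $\mathsf A$ is positive definite, and the matrix $v^{1/3}\mathsf A^{-1/2}$ plays the role of the usual function $z$. Choose $B=\beta=e^{rt}$. Equation (\ref{W}) becomes
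\[
\frac{\mathcal W}{\beta}=\tfrac18\left[Q\cdot Q-(\tr Q)^2\right]+(J\cdot Q)\,\nu(Q)+r\,\frac{(J\cdot Q)^2}{8\,\Theta\cdot J},
\]
where the linear form $\nu$ does not depend on $r$. As $J$ is positive in the transverse plane, a non-zero $Q$ with $J\cdot Q=0$ has a negative transverse determinant. The first term is then positive. By compactness, $\mathsf W$ is positive definite for all $t$ and $\hk$ once $r$ is large enough.

With this choice there is no ghost, no gradient instability and no change of sign in the algebra. The mechanism is the one known for isotropic bounces beyond Horndeski theory \cite{CPST}. We do not claim that this choice can be matched to the classical constraints at both ends of the interval.

\section{Homogeneous perturbations}

So far the perturbations only know about one background trajectory. Assume now that it is generated by a constraint $v\,T(P_i,\varpi,\varphi)$, with $T$ smooth and symmetric in the $P_i$, and that $\dot\varphi\neq0$. The first relation in (\ref{g}) then holds (see the Appendix).

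If background and perturbations come from a single local theory, a homogeneous perturbation should simply be a neighbouring Bianchi I universe. This is the idea behind the separate universe approach \cite{WE}. We say that the {\it separate universe property} holds if two conditions are met for homogeneous diagonal perturbations. First, $C$ is proportional to $\delta T$. Second, on $C=0$, the equations of motion agree with the linearized background equations up to a shift of $\delta N$.

\subsection{Rank condition}

Consider variations with $\delta\varphi=0$ and $\delta T=0$. They are parametrized by $\delta P_i=p_i$, with $p_0=-2H\cdot p/\dot\varphi$. On them we define the quadratic form
\begin{equation}
\Delta(p_1,p_2,p_3)=\delta^2T-2\cK(p_1,p_2,p_3).
\end{equation}

Assume that the property holds. Then $(\kappa_i,\kappa_0)$ differs from $(\delta H_i,\delta\dot\varphi)$, as computed from $T$, by a multiple of $(m_i,n)$. Contracting with $(2p_i,p_0)$ and using $C=0$ gives $2\cF_0=\delta^2T$. By (\ref{alpha}), this reads
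\begin{equation}\label{rank}
\Delta=\frac{4\mu}{n^2}(\Theta\cdot p)^2 .
\end{equation}

Conversely, assume that $\Delta$ has this form. We choose $m=H$, $n=\dot\varphi$ and $u=T_{,\varphi}+\theta\varpi$, so that $C=\delta T$ for homogeneous perturbations, and we take $y=(m-\Theta)/n$. The linearized background equations leave rescalings of the axes static, so they are generated by some form $v\cF_T(z)$. They conserve $v\,\delta T$, so $\cF_T$ also has differential $\ell$ at $X$. Hence $X$ is in the kernel of $\cF-\cF_T$. By (\ref{rank}), this difference vanishes on $C=\chi=0$, and therefore on the whole hyperplane $C=0$. It is then the product of $C$ by a linear form, which is a shift of $\delta N$.

\subsection{Lagrangian form}

Let $f(P_i)$ be a function with invertible Hessian. Set $U_i=\frac12\partial f/\partial P_i$ and $L(U)=2P\cdot U-f$. Build $M$ and $\cK$ from $\gamma_l=2(P_i-P_j)/(U_i-U_j)$. Then
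\[
\delta^2f-2\cK=4\,p^T\left[(L'')^{-1}-M^{-1}\right]p,
\]
and this form has the same rank as $L''-M$.

Where the $U_i$ are distinct, their elementary symmetric polynomials $e_1,e_2,e_3$ are local coordinates. We write $L=\cL(e_1,e_2,e_3)$ and denote derivatives of $\cL$ by subscripts. From $2P_i=\partial L/\partial U_i$ we get $\gamma_l=-(\cL_2+U_l\cL_3)$. This means that $M=\sum_A\cL_A\,e_A''$. The chain rule now gives
\begin{equation}\label{chain}
(L''-M)_{ij}=\sum_{A,B}\cL_{AB}\frac{\partial e_A}{\partial U_i}\frac{\partial e_B}{\partial U_j},\qquad\text{hence}\qquad {\rm rank}\,(\delta^2f-2\cK)={\rm rank}\,(\cL_{AB}),
\end{equation}
where the first equality holds for all pairs of indices, equal or not.

Now solve $T=0$ as $\varpi=-f(P_i,\varphi)$. Then $U_i=d\ln a_i/d\varphi$, and $L$ is the background Lagrangian per unit volume in $\varphi$-time. Moreover, $\Delta$ is $\dot\varphi$ times the form appearing in (\ref{chain}). We call a background triaxial when the $\Sigma_i$ are distinct.

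\result{3}{\it A theory of Result 1 with the separate universe property exists if and only if $\Delta$ has the form (\ref{rank}) with smooth $\mu$ and $\Theta$. In particular, $\Delta$ must have rank at most one. On a triaxial background where $f$ has an invertible Hessian, the rank of $\Delta$ is that of the Hessian of $\cL(e_1,e_2,e_3)$.}
\medskip

If this rank equals one on an open set, the gradient of $\cL$ traces a curve $c_A(s)$. The differential of $\cL-\sum_Ac_Ae_A$ is then proportional to $ds$. Locally, $\cL$ is thus the stationary value in $s$ of
\begin{equation}
c_0(s,\varphi)+c_1(s,\varphi)\,e_1+c_2(s,\varphi)\,e_2+c_3(s,\varphi)\,e_3 .
\end{equation}
This is the form of the Bianchi I Lagrangian of Horndeski and beyond-Horndeski theories, with $s$ as the lapse \cite{GLPV,Tahara}. The argument is in the spirit of \cite{HKT}, but it uses only linear perturbations and does not prescribe the algebra.

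\subsection{Counter-terms with four derivatives}\label{four}

The rank condition is a consequence of assumption (b). Take any theory of Result 1 with $C=\delta T$ for homogeneous perturbations. With parameter $N$, the Hamiltonian constraint changes $p_i$ by $[X_i-\frac12(\alpha_j\partial_l^2+\alpha_l\partial_j^2)]N$. Therefore
\begin{equation}
\hat p_i=p_i-\frac1n\left[X_i-\tfrac12(\alpha_j\partial_l^2+\alpha_l\partial_j^2)\right]\chi
\end{equation}
commutes with all the linear constraints. Adding
\begin{equation}\label{repair}
v\left[\tfrac12\Delta(\hat p)-\frac{2\mu}{n^2}(\Theta\cdot\hat p)^2\right]
\end{equation}
to $\cH^{(2)}$ does not change the algebra. It makes $\cF_0$ equal to $\frac12\delta^2T$ on $C=0$, and it does not affect the differential of $\cF$ at $X$. The separate universe property then follows as above, whatever the rank of $\Delta$. The new terms have at most four spatial derivatives. In (\ref{Hred}) they appear with $\hat p_i=p_i$, and Sec.~\ref{hyp} no longer applies.

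\section{Applications}

\subsection{Isotropic case: inverse-volume and holonomy corrections}

When $\Sigma=0$ and all triples are isotropic, $g$ is a free function and the three modes decouple. Setting $Q=2\zeta\perp$ in (\ref{HGI}), the variable $z\zeta$ obeys the Mukhanov-Sasaki equation in conformal time, with
\begin{equation}\label{iso}
z^2=\frac{a^2n^2}{\mu\,\Theta^2},\qquad c_S^2=\frac{2\mu\Theta^2}{n^2}\left[\frac1a\frac{d}{dt}\left(\frac{a\alpha}{\Theta}\right)-B\right].
\end{equation}
For tensor modes, $z_T^2\propto a^2/g$ and $c_T^2=Bg$.

The theory of \cite{CMBG,CBGV} has $g=\beta=\Omega$, $\alpha=B=\mu=1$, $\Theta=H$ and $n=\dot\varphi$. Since $\dot H=-\Omega\dot\varphi^2/2$, we recover $c_S^2=c_T^2=\Omega$ and $z=a\dot\varphi/H$.

For inverse-volume corrections, and for both corrections together, an expression for $z$ was proposed in \cite{CB} but its verification was left open. Those constraints have $w=0$, hence $\Theta=m$. In the notation of that paper, $\mu=\bar\nu(1+g_1)$ and
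\[
\frac nm=\frac{(1+f_1)\,\dot{\bar\varphi}}{(1+f)\,\bar\alpha\bar k}.
\]
When holonomies are included, $(1+f)\bar k$ is replaced by $\mathbb K[s_1]+\alpha_1$, which absorbs $f$. Equation (\ref{iso}) thus confirms the proposal whenever the algebra closes.

\subsection{Holonomy corrections in Bianchi I}

We absorb the polymerization length by rescaling $t$ and $V$. The effective constraint of \cite{AWE} is then
\begin{equation}\label{AWE}
T=T_g+\rho,\qquad T_g=-\sum_{i<j}\sin b_i\sin b_j,\qquad \rho=\tfrac12\varpi^2+V(\varphi),\qquad b_i=2P_i-\tr P .
\end{equation}
Let $\delta=(b_i-b_j)/2$ and $\bar b=(b_i+b_j)/2$. As shown in the Appendix, Eq.~(\ref{g}) gives
\begin{equation}\label{gAWE}
g_l=\frac{\sin\delta}{\delta}\left(\cos\delta+\sin b_l\sin\bar b\right)=\frac{\tan\delta}{2\delta}\left(\rho+\cos^2\delta+\cos^2\bar b\right),
\end{equation}
and $\cos\delta$ cannot vanish while $\rho>0$. If $|b_i-b_j|<\pi$ at one time, as is the case at low curvature, this remains true and the $g_l$ stay positive.

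Result 1 therefore applies through the bounce, for any amount of shear. The choice $C=\delta T$ (for homogeneous perturbations), $\beta=B=\mu=1$, $y=0$ has the classical limit. The choice $\Theta=\gamma$, $\mu=1$ has $\Theta\cdot J=2\det\gamma^\perp>0$, and so meets the conditions of Sec.~\ref{hyp}.

At zero shear, (\ref{gAWE}) tends to $1+\sin^2b$. The deformed algebra of \cite{CMBG,CBGV} has instead $g=\cos2b$. At the bounce these values are $2$ and $-1$.

It remains to test the rank condition. For (\ref{AWE}), we have $\Delta=\Delta_g+p_0^2$ with $\Delta_g=\delta^2T_g-2\cK$. We apply (\ref{chain}) to $f=T_g$, for which $U_i=H_i$. Near $b_i=0$,
\[
T_g=-\sum_{i<j}b_ib_j+\frac16\sum_{i\neq j}b_i^3b_j+O(b^6).
\]
Its Legendre transform is analytic, symmetric and even in the $H_i$. It is thus an analytic function of their elementary symmetric polynomials:
\begin{equation}
\cL=-e_2-\tfrac16\left(e_1^2e_2-2e_2^2-e_1e_3\right)+O(H^6).
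\end{equation}
At the origin, $\cL_{11}=0$, $\cL_{22}=2/3$ and $\cL_{13}=1/6$, while $\cL_{12}=\cL_{23}=0$ by parity. The determinant of the Hessian is $-1/54$, whatever the value of $\cL_{33}$.

Hence $\Delta_g$ has rank three at every triaxial point near $b_i=0$. As $p_0^2$ has rank at most one, $\Delta$ has rank at least two there. The function $(g_1g_2g_3)^3\det\Delta_g$ is analytic in the $b_i$, so the same conclusion holds on an open dense set.

\result{4}{\it Consider a solution of (\ref{AWE}) on an interval where $\rho>0$ and $\dot\varphi\neq0$, with $|b_i-b_j|<\pi$ at one time.
\begin{itemize}
\item[(i)] Anomaly-free constraints obeying (a) and (b) exist on the whole interval. On any compact subinterval they can be chosen with $\beta>0$ and with $\mathsf A$ and $\mathsf W$ positive definite.
\item[(ii)] For any potential, no non-degenerate constraints of this type have the separate universe property if the solution is triaxial and comes close enough to $b_i=0$. The same is true if it meets a certain open dense set of values of the $b_i$.
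\item[(iii)] With the four-derivative counter-term (\ref{repair}), the constraints are anomaly-free and have this property.
\item[(iv)] The theory of \cite{CMBG,CBGV} is not the zero-shear limit of any local theory obeying (a) and (A1) on these backgrounds.
\end{itemize}}

\subsection{A consistent bounce with two derivatives}

Instead of raising the number of derivatives, one can modify the background. Let $b=-\bar P$ be the mean of the $b_i$, and $\sigma^2=\sum_i(b_i-b)^2$. Define
\begin{gather}
g(s)=1+\sin^2s,\qquad \varpi_0(s,\varphi)=\pm\sqrt{6\sin^2s-2V(\varphi)},\nonumber\\
t(s)=g(s)\left[\tfrac12\sigma^2-3(b-s)^2\right]-3(b-s)\sin2s+\varpi_0\,(\varpi-\varpi_0).
\end{gather}
With a prime denoting $\partial_s$, we have $\varpi_0\varpi_0'=3\sin2s$, and therefore
\begin{equation}
t'=g'\left[\tfrac12\sigma^2-3(b-s)^2\right]+18\,(b-s)\sin^2s+\varpi_0'\,(\varpi-\varpi_0).
\end{equation}
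On the isotropic constraint surface, $\sigma=0$ and $\varpi=\varpi_0(b,\varphi)$. There $t'$ vanishes at $s=b$, and
\[
t''=-18\sin^2b-\varpi_0'^2<0
\]
for $0<b<\pi$ and $\varpi\neq0$. This includes the bounce, $b=\pi/2$. By the implicit function theorem, the stationary value $T_*$ of $t(s)$ is a smooth function near this surface.

On the surface, $dT_*=-3\sin2b\,db+\varpi\,d\varpi+V_{,\varphi}\,d\varphi$, which is also the differential of (\ref{AWE}). The isotropic solutions are thus exactly those of LQC. Moreover, both constraint surfaces have the expansion
\[
\varpi=\varpi_0-\frac{(1+\sin^2b)\,\sigma^2}{2\varpi_0}+O(\sigma^3).
\]

At fixed $s$ and $\varphi$, the only non-linear part of $t$ is $g(s)[2\tr P^2-(\tr P)^2]$. It follows that $g_l=g(s)$, and that this part equals $\cK(P)$. Eliminating $s$ adds a single square to the second variation:
\begin{equation}
\Delta=-\frac{(\delta t')^2}{t''}.
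\end{equation}
This has the form (\ref{rank}) with $\mu>0$. At zero shear, $\delta t'=|t''|\,\delta b$, so $\Theta$ can be taken as a positive multiple of the identity. Hence $\Theta\cdot J>0$ for small shear, and Sec.~\ref{hyp} applies.

\result{5}{\it The constraint $T_*$ has the isotropic dynamics of LQC, and its constraint surface agrees with that of (\ref{AWE}) through second order in the shear. Take a compact segment of an isotropic solution with $0<b<\pi$ and $\dot\varphi\neq0$, which may contain the bounce. Every nearby anisotropic solution of $T_*$ admits anomaly-free constraints obeying (a) and (b), with the separate universe property, with $\beta>0$, and with $\mathsf A$ and $\mathsf W$ positive definite.}
\medskip

In $T_*$, the scalar field is no longer minimally coupled. We have not derived this Hamiltonian from a quantum theory.

\section{Conclusion}

The programme of \cite{CB} has been carried out on Bianchi I backgrounds, together with the construction of the anomaly-free constraints that it takes as input. Shear makes the problem more rigid than in the isotropic case. The coefficients $g_l$, one of which becomes the cosine of the usual deformed algebra, are now fixed by the background. For the standard anisotropic Hamiltonian they are positive through the bounce. Requiring in addition that homogeneous perturbations be neighbouring universes leaves two options: a background of the Horndeski form, or constraints outside the usual derivative structure. Both have been realized explicitly.

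Several questions remain. The results are linear, and we have not shown that these constraints extend to higher orders. Turning points of the scalar field, where $n=0$, need a separate treatment. Finally, closure leaves several functions free, and they have to be fixed by further physical input before spectra are computed from (\ref{MS}).

\section{Appendix: background equations and classical limit}

The pairs $(\ln a_i^2,vP_i)$ are canonical. The constraint $vT$ thus gives $H_i=\frac12\partial T/\partial P_i$ and $\dot\varphi=\partial T/\partial\varpi$. At fixed momenta, it depends on the $a_i$ only through $v$. The three quantities $vP_i$ then have the same time derivative, and $v\Sigma_i$ is constant.

For (\ref{AWE}), we have $2(\Sigma_i-\Sigma_j)=b_i-b_j$ and
\[
H_i-H_j=\frac{\partial T}{\partial b_i}-\frac{\partial T}{\partial b_j}=\sin(b_i-b_j)+\sin b_l\,(\cos b_j-\cos b_i)=2\sin\delta\,(\cos\delta+\sin b_l\sin\bar b).
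\]
Using $\sin b_i\sin b_j=\cos^2\delta-\cos^2\bar b$, the constraint $T=0$ becomes
\[
\rho+\cos^2\delta+\cos^2\bar b=2\cos\delta\,(\cos\delta+\sin b_l\sin\bar b).
\]
This proves (\ref{gAWE}), and shows that $\cos\delta\neq0$ when $\rho>0$.

To check Result 2 in GR, let $H_\parallel=\hk^TH\hk$ and $\theta_\perp=\theta-H_\parallel$, and let $\sigma_T$ be the transverse traceless part of $H$. Then $J=\perp$, $\Theta\cdot J=\theta_\perp$ and $\Sigma=\frac12(H-\theta/3)$. The Einstein equations give
\[
\dot\theta_\perp=H_\parallel\theta_\perp-\tfrac12\theta_\perp^2-\sigma_T\cdot\sigma_T-\dot\varphi^2,\qquad \frac{d\ln(vk^2)}{dt}=\theta_\perp-H_\parallel .
\]
Write $Q=2\zeta\perp+Q_T$ with $Q_T$ traceless, and define
\[
\tilde Q_T=Q_T-\frac{4\zeta}{\theta_\perp}\sigma_T,\qquad \tilde\chi=-\frac{2\dot\varphi}{\theta_\perp}\zeta .
\]
Equation (\ref{W}) reduces to $\mathcal W=\frac18\tilde Q_T\cdot\tilde Q_T+\frac12\tilde\chi^2$. In terms of the conjugate momenta, $\mathcal T=2\tilde p_T\cdot\tilde p_T+\frac12\tilde p_\chi^2$ on transverse tensors. Hence $\mathsf{AW}=\mathbf 1$, in agreement with \cite{PPU,AOS}.

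\end{document}
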